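\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\de}{\partial}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\F}{\mathcal{F}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The Fu-Yau equation on compact Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the Fu-Yau equation, up to one unknown constant, on every compact Hermitian manifold when $\|e^{-\vp}\|_{L^1}$ is small. The solution is unique in the whole elliptic cone, for both signs of the slope parameter. For conformally astheno-K\"ahler metrics we prove that any two distinct admissible solutions are strictly ordered, so that uniqueness holds with no smallness assumption. For all other metrics we show that there are infinitely many obstructions to removing the constant.
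\end{abstract}
\maketitle

\section{Introduction}

Let $(M,\omega)$ be a compact connected Hermitian manifold of dimension $n\geq2$. Fix a constant $\alpha\neq0$, a smooth real $(1,1)$-form $\rho$ and a smooth function $\mu$, and define an operator $\F$ by
\[
\begin{split}
\F(\vp)\,\omega^n={}&\ddbar(e^{\vp}\omega-\alpha e^{-\vp}\rho)\wedge\omega^{n-2}\\
&+n\alpha(\ddbar\vp)^2\wedge\omega^{n-2}+\mu\frac{\omega^n}{n!}.
\end{split}
\]
The Fu-Yau equation, which comes from the Hull-Strominger system on torus fibrations \cite{FY08}, is
\begin{equation}\label{FY}
\F(\vp)=0.
\end{equation}
We call a smooth function $\vp$ \emph{admissible} if
\begin{equation}\label{adm}
\omega_\vp:=e^{\vp}\omega+\alpha e^{-\vp}\rho+2n\alpha\ddbar\vp\in\Gamma_2
\end{equation}
at every point, where $\Gamma_2$ is the cone of real $(1,1)$-forms $\theta$ with $\theta\wedge\omega^{n-1}>0$ and $\theta^2\wedge\omega^{n-2}>0$. Solutions are normalized by
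\begin{equation}\label{norm}
\|e^{-\vp}\|_{L^1}=\int_Me^{-\vp}\omega^n=A.
\end{equation}

On K\"ahler surfaces, (\ref{FY}) was solved by Fu and Yau \cite{FY07,FY08}. On K\"ahler manifolds of higher dimension it was solved by Phong, Picard and Zhang for $\alpha<0$ \cite{PPZ17}, and for all $\alpha$ by Chu, Huang and Zhu \cite{CHZ1} and by Phong, Picard and Zhang \cite{PPZ21}. These results assume $\int_M\mu\,\omega^n=0$ and a normalization that makes $e^{\vp}$ large. The last two papers also prove uniqueness, among functions which satisfy additional bounds on $e^{-\vp}$ and $\de\dbar\vp$.

The work closest to ours is \cite{CHZ2}. There Chu, Huang and Zhu treat astheno-K\"ahler metrics, that is, metrics with $\de\dbar\omega^{n-2}=0$ \cite{JY93}. For small $A$ they prove existence, and uniqueness under the same kind of additional bounds \cite[Theorem 1.1]{CHZ2}. They remove these bounds when $\alpha<0$ and the stronger norm $\|e^{-\vp}\|_{L^n}$ is small \cite[Theorem 1.2]{CHZ2}. Under the same hypotheses they show, on K\"ahler manifolds, that the solution is monotone in the normalization \cite[Theorem 1.3]{CHZ2}. General Hermitian metrics were left open. For later work in the astheno-K\"ahler setting see the survey \cite{GY25}.

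In this paper we remove both the assumption on the metric and the additional bounds. As for the Monge-Amp\`ere equation on Hermitian manifolds \cite{TW10}, one has to allow an unknown constant. We consider
\begin{equation}\label{FYb}
\F(\vp)=b\,e^{\vp},\qquad b\in\mathbb R.
\end{equation}
Recall from Fu, Wang and Wu \cite{FWW13} that there is a unique number $\lambda$, equal to twice their invariant $\gamma_1(\omega)$, such that $\ddbar(v\omega)\wedge\omega^{n-2}=\lambda v\omega^n$ has a positive solution $v$.

\begin{theorem}\label{T1}
Let $(M,\omega)$ be any compact connected Hermitian manifold. There is a constant $A_0>0$, depending only on $\alpha$, $\rho$, $\mu$ and $(M,\omega)$, such that for every $0<A\leq A_0$ exactly one pair $(\vp,b)=(\vp_A,b(A))$ satisfies (\ref{adm}), (\ref{norm}) and (\ref{FYb}). The functions $\vp_A$ are strictly decreasing in $A$. The function $b(A)$ is real analytic on $[0,A_0]$, with $b(0)=\lambda$. Moreover, one of the following alternatives holds.
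\begin{itemize}
\item[(a)] $b\equiv0$, and for every $0<A\leq A_0$ the Fu-Yau equation (\ref{FY}) has a unique admissible solution satisfying (\ref{norm}).
\item[(b)] (\ref{FY}) has no admissible solution with $\|e^{-\vp}\|_{L^1}\leq A_0$.
\end{itemize}
\end{theorem}

The constant cannot be omitted. On the Hopf manifold $(\mathbb C^n\setminus\{0\})/(z\sim2z)$ with $\omega=|z|^{-2}\ddbar|z|^2$, we have $\ddbar\omega\wedge\omega^{n-2}=\frac{2-n}{n}\omega^n$. So for $n\geq3$ we get $\lambda\neq0$, and (b) holds for all $\alpha$, $\rho$ and $\mu$.

We call $\omega$ \emph{conformally astheno-K\"ahler} if
\begin{equation}\label{cak}
\de\dbar(w\,\omega^{n-2})=0\quad\text{for some smooth function }w>0.
\end{equation}
This is automatic when $n=2$. For such metrics, uniqueness does not need $A$ to be small.

\begin{theorem}\label{T2}
Assume (\ref{cak}).
\begin{itemize}
\item[(i)] If $\vp$ and $\phi$ are admissible solutions of (\ref{FY}), then $\vp\equiv\phi$, or $\vp>\phi$ on $M$, or $\vp<\phi$ on $M$. In particular, for every $A>0$ there is at most one admissible solution satisfying (\ref{norm}).
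\item[(ii)] If $\int_M\mu w\,\omega^n=0$, then alternative {\rm(a)} holds. Otherwise (\ref{FY}) has no solution.
\end{itemize}
\end{theorem}

By (i), an admissible solution is equally determined by any one of the norms $\|e^{\pm\vp}\|_{L^p}$, or by its value at one point. Thus Theorem \ref{T2} contains Theorems 1.1--1.3 of \cite{CHZ2}. As far as we know, (i) is new even on a $K3$ surface.

Our last theorem shows that (\ref{cak}) is the exact condition under which finitely many linear conditions on $\mu$ can guarantee alternative (a).

\begin{theorem}\label{T3}
Assume that $\omega$ is not conformally astheno-K\"ahler, and fix $\alpha\neq0$.
\begin{itemize}
\item[(i)] For each $\mu$, the set of $\rho$ for which {\rm(a)} holds lies in a closed affine hyperplane.
\item[(ii)] For each $\rho$, the set of $\mu$ for which {\rm(a)} holds contains no affine subspace of finite codimension in $C^\infty(M)$.
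\end{itemize}
\end{theorem}

We do not determine the largest range of $A$ for which solutions exist.

Our proofs use no second order estimates. The family $\vp_A$ comes from the implicit function theorem at $A=0$; perturbation from a limiting regime has been used for the Hull-Strominger system since Li and Yau \cite{LY05}. The real work is to show that every admissible solution with small $A$ belongs to this family. The main step is a lower bound for $\vp$ in terms of $\|e^{-\vp}\|_{L^1}$ alone. When $\alpha<0$, the inequality $\tr_\omega\omega_\vp>0$ gives such a bound in terms of the $L^n$ norm \cite[Lemma 5.1]{CHZ2}. To reach $L^1$ we use that $\omega_\vp$ has positive trace on every complex hyperplane. We combine a barrier made of Riesz kernels, as in Harvey and Lawson's work on removable singularities \cite{HL14}, with a small mass argument in the spirit of Brezis and Merle \cite{BM91}. Theorem \ref{T2} adapts the logarithmic test function of Trudinger's comparison principle \cite[Theorem 10.7]{GT}. The point is that ellipticity is needed only near the set $\{\vp=\phi\}$.

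The paper is arranged as follows. Section 2 contains two comparison lemmas, and in Section 3 we construct $\vp_A$. The zero order estimate is proved in Section 4 for $\alpha>0$ and in Section 5 for $\alpha<0$. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 6, 7 and 8.

\section{Comparison of admissible functions}

A constant is called uniform if it depends only on $\alpha$, $\rho$, $\mu$ and $(M,\omega)$. Unless we say otherwise, $C$ denotes a uniform constant. Functions are integrated against $\omega^n$. We write $\Delta h=\tr_\omega\ddbar h$ and $|\de h|^2=\tr_\omega(\sqrt{-1}\de h\wedge\dbar h)$.

The eigenvalues of a form $\theta\in\Gamma_2$ satisfy $|\theta_i|<\sum_j\theta_j$. Hence the trace of $\theta$ on any complex hyperplane $E\subset T^{1,0}_xM$ is positive:
\begin{equation}\label{hyp}
\tr_E\theta>0.
\end{equation}
Equivalently, $\sqrt{-1}\xi\wedge\overline\xi\wedge\theta\wedge\omega^{n-2}>0$ for every $(1,0)$-covector $\xi\neq0$.

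Put $\Theta_\vp=e^{\vp}\omega+\alpha e^{-\vp}\rho$. Expanding the definition of $\F$ gives
\begin{equation}\label{expand}
\F(\vp)=\frac{(\Theta_\vp+n\alpha\ddbar\vp)\wedge\ddbar\vp\wedge\omega^{n-2}}{\omega^n}+H(x,\vp,d\vp),
\end{equation}
where $H$ is smooth and
\begin{equation}\label{H}
\Big|H-\frac1ne^{\vp}|\de\vp|^2\Big|\leq Ce^{\vp}(1+|\de\vp|)+Ce^{-\vp}(1+|\de\vp|^2).
\end{equation}

\begin{lemma}\label{touch}
Let $\vp\leq\phi$ be admissible functions with $\vp(x_0)=\phi(x_0)$. Then $\F(\vp)\leq\F(\phi)$ at $x_0$. If moreover $\F(\vp)-be^{\vp}\geq\F(\phi)-be^{\phi}$ on $M$ for some constant $b$, then $\vp\equiv\phi$.
\end{lemma}

\begin{proof}
Let $\psi=\vp-\phi$. The difference of the forms $(\Theta+n\alpha\ddbar\,\cdot\,)\wedge\ddbar\,\cdot$ in (\ref{expand}), for $\vp$ and for $\phi$, is
\[
\tfrac12(\omega_\vp+\omega_\phi)\wedge\ddbar\psi+\tfrac12(\Theta_\vp-\Theta_\phi)\wedge\ddbar(\vp+\phi).
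\]
By the mean value theorem, there are a smooth vector field $X$ and a smooth function $c$ with
\[
\F(\vp)-\F(\phi)=\frac{(\omega_\vp+\omega_\phi)\wedge\ddbar\psi\wedge\omega^{n-2}}{2\omega^n}+X\psi+c\psi.
\]
By (\ref{hyp}) the right side is an elliptic operator applied to $\psi$. Since $\psi$ attains its maximum $0$ at $x_0$, the first assertion follows. The second is the strong maximum principle, which needs no sign on the zero order coefficient when the maximum is $0$.
\end{proof}

Next we give an integral form of the comparison. For smooth $\vp,\phi$ and $\psi=\vp-\phi$, set
\[
\begin{aligned}
g_1(t)&=e^t-1,& g_2(t)&=1-e^{-t},& g_3(t)&=t,\\
\eta_1&=e^{\phi}\omega,& \eta_2&=\alpha e^{-\phi}\rho,& \eta_3&=n\alpha\ddbar(\vp+\phi),
\end{aligned}
\]
and
\[
\Xi=\sum_{j}g_j'(\psi)\eta_j=\Theta_\vp+n\alpha\ddbar(\vp+\phi).
\]

\begin{lemma}\label{identity}
Let $w$ be a smooth function and $\Omega=w\omega^{n-2}$. Let $f$ be continuous, piecewise $C^1$ and nondecreasing, with $f(0)=0$. Define $K_j(t)=\int_0^tf'g_j$ and $L_j(t)=\int_0^tfg_j'$. Then $K_j\geq0$, $L_j\geq0$, $K_j+L_j=fg_j$, and
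\begin{equation}\label{id}
\begin{split}
&\int_Mf'(\psi)\sqrt{-1}\de\psi\wedge\dbar\psi\wedge\Xi\wedge\Omega+\int_Mf(\psi)\big(\F(\vp)-\F(\phi)\big)w\,\omega^n\\
&\qquad=\sum_{j=1}^3\int_M\Big(K_j(\psi)\ddbar\eta_j\wedge\Omega+L_j(\psi)\,\eta_j\wedge\ddbar\Omega\Big).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The statements about $K_j$ and $L_j$ hold because $f$ and $g_j$ are nondecreasing and vanish at $0$. Let $\mathcal D_jh=\ddbar(h\eta_j)\wedge\Omega$. Since $\eta_3$ is closed,
\[
\big(\F(\vp)-\F(\phi)\big)w\,\omega^n=\sum_j\mathcal D_j\big(g_j(\psi)\big).
\]
Put $q_j=\sqrt{-1}\de\psi\wedge\dbar\psi\wedge\eta_j\wedge\Omega$. For any smooth function $g$ on $\mathbb R$, the chain rule gives
\[
\mathcal D_j(g(\psi))=g(\psi)\mathcal D_j1+g'(\psi)(\mathcal D_j\psi-\psi\mathcal D_j1)+g''(\psi)q_j.
\]
Suppose first that $f$ is smooth. Applying this formula to $g_j$ and to $L_j$, we find
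\[
f(\psi)\mathcal D_j(g_j(\psi))-\mathcal D_j(L_j(\psi))=K_j(\psi)\mathcal D_j1-f'(\psi)g_j'(\psi)q_j.
\]
By Stokes' formula, $\int_M\mathcal D_jh=\int_Mh\,\eta_j\wedge\ddbar\Omega$. Integrating and summing over $j$ gives (\ref{id}). The general case follows by mollifying $f$, since $d\psi=0$ almost everywhere on each level set of $\psi$.
\end{proof}

\section{Construction of solutions}

Define operators $P$, $R$ and $N$ by
\[
(Ph)\omega^n=\ddbar(h\omega)\wedge\omega^{n-2},\qquad (Rh)\omega^n=\ddbar(h\rho)\wedge\omega^{n-2},
\]
\[
N(h)\,\omega^n=n\alpha(\ddbar h)^2\wedge\omega^{n-2}.
\]
The operator $P$ is elliptic, and its adjoint is given by $(P^*h)\omega^n=\omega\wedge\ddbar(h\omega^{n-2})$. By the Krein-Rutman theorem, $P$ and $P^*$ have smooth positive eigenfunctions $v$ and $w$. Pairing them shows that the two eigenvalues agree:
\begin{equation}\label{eig}
Pv=\lambda v,\qquad P^*w=\lambda w.
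\end{equation}
The operator $h\mapsto(P-\lambda)(vh)$ has no zero order term, so $\ker(P-\lambda)=\mathbb Rv$ by the maximum principle. Likewise $\ker(P^*-\lambda)=\mathbb Rw$. We normalize $\int_Mv^{-1}=\int_Mvw=1$, and from now on
\[
\Omega=w\,\omega^{n-2}.
\]
A function as in (\ref{cak}) lies in $\ker P^*$. So if one exists, then $\lambda=0$ and it is a multiple of this $w$. Hence $\omega$ is conformally astheno-K\"ahler if and only if $\de\dbar\Omega=0$.

For parameters $(A,\nu)\in\mathbb R\times C^{0,1/2}(M)$, consider the following system for a positive function $u\in C^{2,1/2}(M)$ and a number $\beta$:
\begin{equation}\label{sys}
Pu+\nu+A\,N(\log u)-\alpha A^2R(u^{-1})=\beta u,\qquad\int_Mu^{-1}=1.
\end{equation}
When $A>0$ and $\nu=A\mu/n!$, it says precisely that $\vp=\log(u/A)$ and $b=\beta$ satisfy (\ref{norm}) and (\ref{FYb}).

The system is real analytic in $(A,\nu,u,\beta)$, and $(0,0,v,\lambda)$ solves it. Its derivative in $(u,\beta)$ at this point is
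\[
(\dot u,\dot\beta)\longmapsto\Big((P-\lambda)\dot u-\dot\beta v,\ -\int_Mv^{-2}\dot u\Big).
\]
This is an isomorphism onto $C^{0,1/2}(M)\times\mathbb R$. Indeed, the image of $P-\lambda$ is $w^\perp$ and $\int_Mvw=1$, so the first component determines $\dot\beta$, and determines $\dot u$ modulo $\mathbb Rv$. The second component then fixes the multiple of $v$. The analytic implicit function theorem \cite[\S15]{De85} now gives a real analytic solution $(u(A,\nu),\beta(A,\nu))$ of (\ref{sys}) near $(A,\nu)=(0,0)$. Set
\[
u_A=u(A,A\mu/n!),\qquad b(A)=\beta(A,A\mu/n!),\qquad\vp_A=\log(u_A/A).
\]

\begin{proposition}\label{family}
There is a uniform $A_1>0$ such that $b$ is real analytic on $[-A_1,A_1]$ and, for $0<A\leq A_1$, the pair $(\vp_A,b(A))$ is a smooth solution of (\ref{adm}), (\ref{norm}) and (\ref{FYb}). Moreover $\omega_{\vp_A}>0$, $\de\vp_A/\de A<0$, and
\begin{equation}\label{close}
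v/2\leq u_A\leq2v,\qquad\|u_A-v\|_{C^2}+|b(A)-\lambda|\leq CA.
\end{equation}
\end{proposition}

\begin{proof}
The bounds (\ref{close}) follow from analyticity at $A=0$. We have $A\omega_{\vp_A}=v\omega+O(A)$ and $\de\vp_A/\de A=-1/A+O(1)$, which gives the two signs for small $A$. In particular (\ref{FYb}) is elliptic at $\vp_A\in C^{2,1/2}(M)$, so $\vp_A$ is smooth.
\end{proof}

Note that $\vp_A\to+\infty$ uniformly as $A\to0$. Consequently, any function $\vp$ with $\max\vp>\max\vp_{A_1}$ is touched from above by a member of the family, namely by $\vp_s$ for the largest $s$ with $\vp_s\geq\vp$.

\section{Zero order estimate (I)}

In this section $\alpha>0$. It is well known that in this case the cone condition carries a gradient bound (see \cite[\S1]{PPZ21}). To use it here we must first bound the unknown constant.

\begin{proposition}\label{C0plus}
Let $\alpha>0$. For every $T$ there is $A_T>0$, depending only on $T$ and the data, such that every admissible solution $(\vp,b)$ of (\ref{FYb}) with $\|e^{-\vp}\|_{L^1}\leq A_T$ satisfies $\vp\geq T$.
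\end{proposition}

\begin{proof}
If $A_T$ is small, then $\max\vp>\max\vp_{A_1}$, so some $\vp_s$ touches $\vp$ from above. Lemma \ref{touch} gives $b\leq b(s)\leq C$. By (\ref{adm}) and (\ref{expand}),
\[
0<\frac{\omega_\vp^2\wedge\omega^{n-2}}{\omega^n}=\frac{\Theta_\vp^2\wedge\omega^{n-2}}{\omega^n}+4n\alpha\big(be^{\vp}-H\big).
\]
We may assume that $T$ is large. On $\{\vp\geq T\}$, (\ref{H}) then gives $H\geq\frac1{2n}e^{\vp}|\de\vp|^2-Ce^{\vp}$, and therefore $|\de\vp|^2\leq Ce^{\vp}$ on this set. It follows that $\min(e^{-\vp/2},e^{-T/2})$ has a uniform Lipschitz constant on $M$.

If $\vp<T$ at some point, then $e^{-\vp}\geq e^{-T}/4$ on a ball of radius $e^{-T/2}/C$. Hence $\|e^{-\vp}\|_{L^1}\geq e^{-(n+1)T}/C$, which is impossible for small $A_T$.
\end{proof}

\section{Zero order estimate (II)}

When $\alpha<0$, the corresponding estimate holds for all admissible functions, whether or not they solve an equation.

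\begin{proposition}\label{C0minus}
Let $\alpha<0$. For every $T$ there is $A_T>0$, depending only on $T$ and the data, such that every admissible function with $\|e^{-\vp}\|_{L^1}\leq A_T$ satisfies $\vp\geq T$.
\end{proposition}

Let $d$ be the Riemannian distance of $\omega$, scaled so that $d(z,0)=|z|$ for the flat metric $\ddbar|z|^2$. Let $B(x,r)$ denote its open balls. The first lemma provides a barrier for the set where a small measure concentrates.

\begin{lemma}\label{barrier}
There are positive constants $\ell_0,c_1,C_1$, depending only on $(M,\omega)$, with the following property. Let $\ve>0$ and $0<\ell\leq\ell_0$. Let $m$ be a measure with bounded density and $m(M)\leq\ve\ell^{2n-2}$, and put
\[
Z=\{x\in M\mid m(B(x,r))\geq\ve r^{2n-2}\text{ for some }r>0\}.
\]
Then there is a smooth function $\Phi\geq0$ such that $\Phi+|d\Phi|\leq C_1\ell$ on $M$, and $\tr_E\ddbar\Phi\leq-c_1$ for every complex hyperplane $E$ at every point of $Z$.
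\end{lemma}

\begin{proof}
In this proof $C$ depends only on $(M,\omega)$. For $x\in Z$, let $r(x)\leq\ell$ be the largest $r$ with $m(B(x,r))\geq\ve r^{2n-2}$. These radii have a positive lower bound, because $m$ has bounded density. By Vitali's covering lemma, there are finitely many disjoint balls $B(x_i,r_i)$, with $x_i\in Z$ and $r_i=r(x_i)$, such that $Z\subset\bigcup_iB(x_i,5r_i)$.

Given $x\in M$ and $r>0$, let $I$ be the set of $i$ with $d(x,x_i)+r_i\leq r$. If $k\in I$, then all the balls $B(x_i,r_i)$ with $i\in I$ lie in $B(x_k,2r)$. Since $2r>r_k$, this ball has measure less than $\ve(2r)^{2n-2}$. Using also the bound on $m(M)$, we get
\[
\sum_{i\in I}r_i^{2n-2}\leq\min(2r,\ell)^{2n-2}.
\]
Grouping the indices according to the dyadic size of $d(x,x_i)+r_i$, we obtain
\begin{equation}\label{pack}
\begin{split}
\sum_i\frac{r_i^{2n-2}}{(d(x,x_i)+r_i)^{2n-3}}
&\leq\sum_{k\in\mathbb Z}\frac{\min(2^{k+1}\ell,\ell)^{2n-2}}{(2^{k-1}\ell)^{2n-3}}\leq C\ell.
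\end{split}
\end{equation}

Fix $r_*\leq1$ with $2r_*$ less than the injectivity radius, and require $5\ell_0\leq r_*$. Take a smooth function $0\leq\chi\leq1$ with $\chi=1$ on $[0,r_*^2]$ and $\chi=0$ on $[2r_*^2,\infty)$. With $t_i=d(\cdot,x_i)^2$, define
\[
h_i=\int_{t_i}^\infty\frac{\chi(\tau)\,d\tau}{(\tau+r_i^2)^{n-1}},\qquad\Phi=\sum_ir_i^{2n-2}h_i.
\]
We have $h_i+|dh_i|\leq C(\sqrt{t_i}+r_i)^{3-2n}$, so (\ref{pack}) gives $\Phi+|d\Phi|\leq C\ell$.

On the support of $h_i$, the function $t_i$ is smooth, $|\de t_i|^2=t_i$ and $\ddbar t_i=\omega+O(\sqrt{t_i})$. Hence, for any hyperplane $E$,
\[
\begin{split}
\tr_E\ddbar h_i&\leq(n-1)\chi(t_i)\Big(\frac{t_i}{(t_i+r_i^2)^n}-\frac1{(t_i+r_i^2)^{n-1}}\Big)+\frac{C}{(\sqrt{t_i}+r_i)^{2n-3}}\\
&=-\frac{(n-1)\chi(t_i)\,r_i^2}{(t_i+r_i^2)^n}+\frac{C}{(\sqrt{t_i}+r_i)^{2n-3}}.
\end{split}
\]
The first term in the last line is nonpositive. After multiplication by $r_i^{2n-2}$, it is at most $-26^{-n}$ on $B(x_i,5r_i)$. By (\ref{pack}), $\tr_E\ddbar\Phi\leq-26^{-n}+C\ell$ on $Z$. It remains to decrease $\ell_0$.
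\end{proof}

The second lemma shows that $e^{-\vp}\omega^n$ must concentrate near any point at which $e^{\vp}$ is bounded and has a Lipschitz lower barrier.

\begin{lemma}\label{mass}
Let $\alpha<0$. For each $\Lambda\geq1$ there is $\ve>0$, depending only on $\Lambda$ and the data, with the following property. Suppose that $\vp$ is admissible, that $a=e^{\vp(x)}\leq\Lambda$, and that $e^{\vp(y)}\geq a-d(x,y)$ for all $y\in M$. Then $\int_{B(x,r)}e^{-\vp}\geq\ve r^{2n-2}$ for some $r>0$.
\end{lemma}

\begin{proof}
From $\tr_\omega\omega_\vp>0$ and $\alpha<0$ we get $\Delta\vp\leq C(e^{\vp}+e^{-\vp})$. Choose a smooth convex function $\kappa$ with $\kappa=0$ on $(-\infty,-2]$ and $\kappa(t)=1+t$ on $[0,\infty)$, and put $z=\kappa(\log\Lambda-\vp)$. Then $\Delta z\geq-\kappa'\Delta\vp$, where $0\leq\kappa'\leq1$. Also $e^{\vp}\leq e^2\Lambda$ on the support of $z$, and $z\leq C\Lambda e^{-\vp}$. Therefore
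\[
z-\Delta z\leq C_\Lambda e^{-\vp}\quad\text{on }M.
\]
The Green function of $1-\Delta$ is nonnegative and bounded by $Cd(x,y)^{2-2n}$. Thus
\begin{equation}\label{green}
1+\log\frac\Lambda a=z(x)\leq C_\Lambda\int_Md(x,y)^{2-2n}e^{-\vp(y)}\,\omega^n(y).
\end{equation}

Suppose that the conclusion fails for some $\ve\leq1/2$, and let $r_0=\ve a/\Lambda\leq a/2$. On $B(x,r_0)$ we have $e^{-\vp}\leq2/a$, so this ball contributes at most $Cr_0^2/a\leq C\ve$ to the integral in (\ref{green}). Each annulus $\{2^kr_0\leq d(x,\cdot)<2^{k+1}r_0\}$ with $k\geq0$ contributes at most $2^{2n-2}\ve$. At most $C(1+\log(1/r_0))$ of these annuli are nonempty. Hence
\[
1+\log\frac\Lambda a\leq C_\Lambda\,\ve\Big(1+\log\frac1\ve+\log\frac\Lambda a\Big).
\]
Since $\log(\Lambda/a)\geq0$, this is false when $\ve$ is small in terms of $C_\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{C0minus}]
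Let $\Lambda=e^T+1$, and take $\ve$ from Lemma \ref{mass}. Consider a point where $e^{\vp}\leq\Lambda$, and a complex hyperplane $E\subset\ker\de\vp$ at that point. By (\ref{hyp}) applied to $\omega_\vp$, and since $\alpha<0$,
\begin{equation}\label{levi}
\tr_E\ddbar e^{\vp}=e^{\vp}\,\tr_E\ddbar\vp\leq C(e^{2\vp}+1)\leq C_2\Lambda^2,
\end{equation}
where $C_2$ is uniform. Set
\[
k=\frac{2C_2\Lambda^2}{c_1},\qquad\ell=\min\Big(\ell_0,\frac1{kC_1}\Big),\qquad A_T=\ve\ell^{2n-2}.
\]
Apply Lemma \ref{barrier} to $m=e^{-\vp}\omega^n$. Then $0\leq k\Phi\leq1$, and $k\Phi$ is $1$-Lipschitz.

Suppose that $\min\vp<T$, and let $x$ be a minimum point of $e^{\vp}+k\Phi$. Then $e^{\vp(x)}\leq e^T+1=\Lambda$, and $e^{\vp(y)}\geq e^{\vp(x)}-d(x,y)$ for all $y$. Lemma \ref{mass} shows that $x\in Z$. Choose a hyperplane $E\subset\ker\de\vp(x)$. By (\ref{levi}), at $x$ we have
\[
0\leq\tr_E\ddbar(e^{\vp}+k\Phi)\leq C_2\Lambda^2-kc_1<0,
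\]
a contradiction.
\end{proof}

\section{Proof of Theorem \ref{T1}}

We now show that the family of Section 3 contains every solution that is large everywhere. The sign of $\alpha$ plays no role here.

\begin{proposition}\label{rigid}
There is a uniform $T$ such that every admissible solution $(\vp,b)$ of (\ref{FYb}) with $\vp\geq T$ equals $(\vp_s,b(s))$ for some $s\in(0,A_1]$.
\end{proposition}

\begin{proof}
The constants $C$ below do not depend on $T$. Take $T>\max\vp_{A_1}$. By Proposition \ref{family}, there is a continuous function $\sigma:M\to(0,A_1)$ with $\vp(x)=\vp_{\sigma(x)}(x)$, and $\sigma\leq Ce^{-T}$. Let $s$ be a median of $\sigma$, and put $\phi=\vp_s$ and $\psi=\vp-\phi$. Then $\psi$ vanishes somewhere, and each of the sets $\{\psi>0\}$ and $\{\psi<0\}$ has at most half the volume of $M$. By (\ref{close}),
\begin{equation}\label{phi}
\begin{gathered}
s\leq Ce^{-T},\qquad C^{-1}\leq se^{\phi}\leq C,\qquad\|e^{-\phi}\|_{C^2}\leq Cs,\\
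|\de\dbar\phi|+|(P-\lambda)e^{\phi}|+|b(s)-\lambda|\,e^{\phi}\leq C.
\end{gathered}
\end{equation}

If $b\geq b(s)$, let $D=\{\psi>0\}$ and $f(t)=\sinh(\max(t,0))$. If $b<b(s)$, let $D=\{\psi<0\}$ and $f(t)=\sinh(\min(t,0))$. We claim that $D$ is empty. To see this, we estimate each term of (\ref{id}), with $w$ as in (\ref{eig}). We omit the argument $\psi$ from $f$, $g_j$, $K_j$ and $L_j$.

For the first term, write $\Xi=\frac12\omega_\vp+\frac12(\Theta_\vp+2n\alpha\ddbar\phi)$. When $T$ is large, the form in parentheses is at least $\frac12e^{\vp}\omega$. By (\ref{hyp}), the first term of (\ref{id}) is therefore at least $C^{-1}\int_De^{\vp}\cosh\psi\,|\de\psi|^2$.

For the second term, our choice of $f$ gives $(b-b(s))f\geq0$. Hence
\[
f\cdot\big(\F(\vp)-\F(\phi)\big)=(b-b(s))fe^{\vp}+b(s)e^{\phi}fg_1\geq\lambda e^{\phi}fg_1-Cfg_1.
\]

On the right side of (\ref{id}), by (\ref{eig}) and (\ref{phi}), the integrand for $j=1$ is
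\[
\big(K_1Pe^{\phi}+\lambda L_1e^{\phi}\big)w\,\omega^n\leq\big(\lambda e^{\phi}fg_1+Cfg_1\big)w\,\omega^n.
\]
So the terms containing $\lambda$ cancel. The integrand for $j=2$ is at most $Csfg_2\,\omega^n$. For $j=3$ we have $\de\dbar\eta_3=0$ and $\eta_3=n\alpha\ddbar(\psi+2\phi)$. Since $L_3'=f$ and $\ddbar\Omega$ is closed,
\[
\int_ML_3\ddbar\psi\wedge\ddbar\Omega=-\int_Mf\sqrt{-1}\de\psi\wedge\dbar\psi\wedge\ddbar\Omega.
\]
The term $j=3$ is thus at most $C\int_D(|f||\de\psi|^2+fg_3)$.

Since $|f|\leq\cosh\psi$ and $e^{\vp}\geq e^T$, the integral $C\int_D|f||\de\psi|^2$ is absorbed by the first term when $T$ is large. Finally, $2e^{\vp}\cosh\psi=e^{\phi}(1+e^{2\psi})$. We arrive at
\begin{equation}\label{energy}
\int_D(1+e^{2\psi})|\de\psi|^2\leq Cs\int_D|\sinh\psi|\big(|e^{\psi}-1|+s|1-e^{-\psi}|+|\psi|\big).
\end{equation}

If $D=\{\psi>0\}$, put $y=\max(e^{\psi}-1,0)$. The integrand on the right of (\ref{energy}) is then at most $Cy^2$, and $s\leq Ce^{-T}$.

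If $D=\{\psi<0\}$, put $y=\max(-\psi,0)$. On $D$ we have $|e^{\psi}-1|\leq y$, and both $|\sinh\psi|$ and $|1-e^{-\psi}|$ are at most $ye^{-\psi}$. Moreover $se^{-\psi}=se^{\phi-\vp}\leq Ce^{-T}$.

In both cases (\ref{energy}) yields
\[
\int_M|\de y|^2\leq Ce^{-T}\int_My^2.
\]
As $y$ vanishes on at least half the volume of $M$, the Poincar\'e inequality gives $\int_My^2\leq C\int_M|\de y|^2$. For large $T$ this forces $y=0$, and the claim follows.

If $b\geq b(s)$, we now have $\vp\leq\phi$ with equality somewhere, and
\[
\F(\vp)-b(s)e^{\vp}\geq0=\F(\phi)-b(s)e^{\phi}.
\]
Lemma \ref{touch} gives $\vp=\phi$, and so $b=b(s)$. If $b<b(s)$, the same argument with $\vp$ and $\phi$ exchanged gives $\vp=\phi$ and $b=b(s)$ again, so this case does not occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $T$ from Proposition \ref{rigid}, and $A_T$ from Proposition \ref{C0plus} or \ref{C0minus}. Let $A_0\leq\min(A_1,A_T)$. Existence, monotonicity and analyticity are contained in Proposition \ref{family}. If $(\vp,b)$ satisfies (\ref{adm}), (\ref{norm}) and (\ref{FYb}) with $A\leq A_0$, then $\vp\geq T$. So $(\vp,b)=(\vp_s,b(s))$ for some $s$, and (\ref{norm}) gives $s=A$. This proves uniqueness.

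In particular, for $A\leq A_0$, equation (\ref{FY}) has an admissible solution satisfying (\ref{norm}) if and only if $b(A)=0$. Since $b$ is analytic at $0$, either $b\equiv0$ or, after decreasing $A_0$, it has no zero in $(0,A_0]$. These are the alternatives (a) and (b).
\end{proof}

\begin{remark}
If $\alpha<0$ and {\rm(a)} holds, then admissibility is automatic: every smooth solution $\vp$ of (\ref{FY}) with $\|e^{-\vp}\|_{L^1}$ small is one of the $\vp_s$. Indeed, some $\vp_s$ touches $\vp$ from above. At each contact point $\omega_\vp\geq\omega_{\vp_s}>0$, because $\alpha<0$. The proof of Lemma \ref{touch} applies near that point, so the contact set is open as well as closed.
\end{remark}

\section{Proof of Theorem \ref{T2}}

In this section $\de\dbar\Omega=0$, and constants may depend on the solutions.

\begin{proof}[Proof of Theorem \ref{T2}]
(i) Let $\psi=\vp-\phi$. By Lemma \ref{touch}, it is enough to show that $\psi$ does not take both signs. Suppose that it does. We have
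\[
\Xi=\tfrac12(\omega_\vp+\omega_\phi)+\tfrac12(\Theta_\vp-\Theta_\phi),
\]
and the last term is $O(|\psi|)$. By (\ref{hyp}) and compactness, there are $\ve,c>0$ such that
\[
\sqrt{-1}\de\psi\wedge\dbar\psi\wedge\Xi\wedge\Omega\geq c\,|\de\psi|^2\omega^n\quad\text{on }\{0\leq\psi\leq\ve\}.
\]
Let $\tau(t)=\min(\max(t,0),\ve)$. For $\delta>0$, put
\[
f(t)=\frac1\delta-\frac1{\delta+\tau(t)},\qquad y=\log\Big(1+\frac{\tau(\psi)}\delta\Big).
\]
Then $f'$ is supported in $[0,\ve]$, and $f'(\psi)|\de\psi|^2=|\de y|^2$ almost everywhere. For $j=1,2$,
\[
0\leq K_j(\psi)\leq C\int_0^{\tau(\psi)}\frac{t\,dt}{(\delta+t)^2}\leq Cy.
\]
Now $\F(\vp)=\F(\phi)$, $\de\dbar\Omega=0$ and $\de\dbar\eta_3=0$. So (\ref{id}) gives
\[
\int_M|\de y|^2\leq C\int_My,
\]
with $C$ independent of $\delta$. The function $y$ vanishes on the fixed nonempty open set $\{\psi<0\}$. By the Poincar\'e inequality $\int_My^2\leq C\int_My$, and hence $\int_My^2\leq C$. But as $\delta\to0$, $y$ increases to $+\infty$ on the nonempty open set $\{\psi>0\}$. This contradiction proves the ordering. Strictly ordered functions have different values of $\|e^{-\vp}\|_{L^1}$, so uniqueness follows.

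(ii) For every smooth $\vp$, Stokes' formula gives
\[
\begin{split}
\int_M\Big(\F(\vp)-\frac\mu{n!}\Big)w\,\omega^n
&=\int_M\big(e^{\vp}\omega-\alpha e^{-\vp}\rho+n\alpha\vp\ddbar\vp\big)\wedge\ddbar\Omega\\
&=0.
\end{split}
\]
Thus $\int_M\mu w=0$ is necessary for (\ref{FY}) to have a solution. If it holds, then $b(A)\int_Me^{\vp_A}w=0$ for all $A$, so $b\equiv0$.
\end{proof}

\section{Proof of Theorem \ref{T3}}

In this section $\de\dbar\Omega\not\equiv0$. For functions $h_1,h_2$, define
\[
Q(h_1,h_2)=\int_Mh_1\ddbar h_2\wedge\ddbar\Omega.
\]
By Stokes' formula, $Q$ is symmetric and vanishes when one argument is constant. Also $\int_MN(h)w=n\alpha Q(h,h)$. Integrating (\ref{sys}) against $w$, we obtain
\begin{equation}\label{beta}
\begin{split}
(\beta-\lambda)\int_Muw={}&\int_M\nu w+n\alpha A\,Q(\log u,\log u)\\
&-\alpha A^2\int_Mu^{-1}\rho\wedge\ddbar\Omega.
\end{split}
\end{equation}

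\begin{proof}[Proof of Theorem \ref{T3}]
(i) The form $\rho$ enters (\ref{sys}) with the factor $A^2$. So in the expansion $u_A=v+Au_1+O(A^2)$, the function $u_1$ does not depend on $\rho$. Putting $\nu=A\mu/n!$ in (\ref{beta}), we get
\[
\tfrac12b''(0)=c-\alpha\int_Mv^{-1}\rho\wedge\ddbar\Omega,
\]
where $c$ is independent of $\rho$. The integral is a nonzero continuous linear functional of $\rho$. Alternative (a) requires $b''(0)=0$, so (i) follows.

(ii) Suppose that (a) holds for all $\mu\in\mu_0+V$, where $V\subset C^\infty(M)$ is a linear subspace of finite codimension. Then $\lambda=0$. The space
\[
W=\{k\in C^\infty(M)\mid P(vk)\in V\}
\]
also has finite codimension. Fix $k\in W$, and consider the solution $(u,\beta)$ of (\ref{sys}) with
\[
\nu=A\mu_0/n!-tP(vk).
\]
It is analytic in $(A,t)$ near $(0,0)$. For each $\tau\in\mathbb R$, the ray $t=\tau A$, $A>0$, corresponds to $\mu=\mu_0-n!\,\tau P(vk)\in\mu_0+V$. So $\beta$ vanishes on each such ray near the origin. Every homogeneous term of its Taylor series therefore vanishes, and $\beta\equiv0$ near $(0,0)$.

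At $A=0$, (\ref{sys}) now reads $Pu=tP(vk)$. Hence $u=v(c(t)+tk)$, where $c$ is continuous and $c(0)=1$. Note that $\int_MP(vk)w=0$. Divide (\ref{beta}) by $A$ and let $A\to0$. With $\tau=t/c(t)$ and $h_\tau=\log v+\log(1+\tau k)$, we find
\[
n\alpha\,Q(h_\tau,h_\tau)=-\frac1{n!}\int_M\mu_0w\quad\text{for all small }\tau.
\]
The coefficient of $\tau^2$ on the left must vanish, which gives $Q(k,k)=Q(k^2,\log v)$. In other words, the quadratic form
\[
q(k)=\int_M\big(\sqrt{-1}\de k\wedge\dbar k+k^2\ddbar\log v\big)\wedge\ddbar\Omega
\]
vanishes on $W$.

Since $\de\dbar\Omega\not\equiv0$, there are a real function $\zeta$ and a connected open set $U$ on which $\sqrt{-1}\de\zeta\wedge\dbar\zeta\wedge\ddbar\Omega$ has no zero. For $0\neq\chi\in C_c^\infty(U)$, the Riemann-Lebesgue lemma gives
\[
\lim_{j\to\infty}j^{-2}q\big(\chi\cos(j\zeta)\big)=\frac12\int_M\chi^2\sqrt{-1}\de\zeta\wedge\dbar\zeta\wedge\ddbar\Omega.
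\]
This limit is nonzero, and its sign does not depend on $\chi$. Taking functions $\chi$ with disjoint supports, we obtain subspaces of arbitrarily large dimension on which $q$ is definite. One of them contains a nonzero element of $W$, which is a contradiction.
\end{proof}

\begin{remark}
Alternative {\rm(a)} holds for some choice of $\rho$ and $\mu$ if and only if $\lambda=0$. Necessity follows from $b(0)=\lambda$. Conversely, if $\lambda=0$, take $\rho=0$ and $\mu=-n!\,N(\log v)$. Then $\log(v/A)$ solves (\ref{FY}), and it is admissible for small $A$.
\end{remark}

\end{document}
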